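\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Reconstruction from a system of points: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a suitable system of points $\cP$ in a saturated dg-category $T$, To\"en and
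Vaqui\'e attach a smooth separated algebraic space $M_{\cP}$. They prove that the
natural functor to twisted perfect complexes on $M_{\cP}$ is an equivalence exactly
when this space is proper. We give a short proof of their theorem, under weaker
hypotheses. The projective scheme of non-zero morphisms between two families
replaces Quot spaces and valuative criteria, and a Koszul complex replaces derived
deformation theory. As a complement, we show that under the original hypotheses
$M_{\cP}$ is always proper.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A smooth and proper variety $X$ is not determined by its dg-category $L_{parf}(X)$
of perfect complexes, but it can be recovered once one knows which objects are the
skyscraper sheaves. Given an abstract saturated dg-category $T$, one can therefore
choose a set $\cP$ of objects resembling skyscrapers, look for its moduli space
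inside the stack $\cM_T$ of all objects of $T$, constructed in \cite{tova1}, and
ask whether this space realizes $T$ geometrically.

This was carried out by To\"en and Vaqui\'e in \cite[Th. 6.1 and 7.2]{tova2}. They
assume that $\cP$ is a bounded system of points which strongly cogenerates a perfect
and open t-structure. They show that its moduli stack $\cM_{\cP}$ is a $\Gm$-gerbe
over a smooth separated algebraic space of finite type $M_{\cP}$, and that the
decomposition dg-functor
$$\phi_{\cP} : T^{op} \longrightarrow L_{parf}^{\chi=1}(\cM_{\cP})$$
is conservative, and is an equivalence precisely when $M_{\cP}$ is proper. The
theorem is applied to cubic fourfolds in \cite{ca}, and a related reconstruction
for abelian categories is given in \cite{cagr}. We know of no proof other than the
original one.

The purpose of this work is to prove these statements more simply (Theorems
\ref{t1} and \ref{t2}). Apart from standard algebraic geometry we use only the
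general properties of $\cM_T$ recalled in \S 1, on which the original proof also
rests. No result of \cite{tova2} is used. We need neither strong cogeneration nor
any noetherian hypothesis. There are four things to prove.

\begin{enumerate}
\item Belonging to $\cP$ is an open condition.
\item The space $M_{\cP}$ is separated.
\item It is smooth, and $\phi_{\cP}$ sends the objects of $\cP$ to shifted
skyscrapers.
\item The dg-functor $\phi_{\cP}$ is an equivalence if and only if $M_{\cP}$ is
proper.
\end{enumerate}

In \cite{tova2}, point $(1)$ requires the construction of Quot spaces in the heart
and a valuative criterion for them. We imitate instead the remark that a non-zero
module is irreducible when each of its non-zero vectors generates it. Boundedness
provides one object $G$ of the heart such that morphisms $G\to E$ can play the role
of vectors of $E$. Up to scalars, the non-zero ones form a projective scheme over
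the base, and those which are not epimorphisms form a closed subset. The image of
this subset is the locus where $E\notin\cP$. This is the main new step.

Point $(2)$ then needs no valuation rings. A non-zero morphism between objects of
$\cP$ is invertible, so the diagonal of $M_{\cP}$ is itself such a projective scheme.

For $(3)$, the same scheme shows that the maximal ideal at a point $x$ has
$d=\dim Ext^1(x,x)$ generators, and the Koszul complex gives an explicit deformation
of $x$ with $d$ parameters. The derived structure of $\cM_T$, the Lie structure on
its tangent complex and the classification of formal moduli problems are not needed.

Point $(4)$ is a dimension count in one direction and a restriction to an affine
curve in the other. Unlike \cite{tova2}, we do not need the theorems of \cite{to}
that twisted derived categories have compact generators and are saturated, nor their
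extension to algebraic spaces.

Several of the tools are borrowed. The definitions come from \cite{tova2}, where one
also finds versions of the elementary facts reproved in \S 2. The module representing
morphisms is Grothendieck's \cite[7.7.6]{ega}. Projectivized spaces of morphisms
appear in \cite{alkl} and, in connection with openness of stability, in
\cite[\S 2]{te}. Koszul duality is applied to deformations and to point objects in
\cite{elo} and \cite[\S 5]{ellu}. The depth argument of \S 4 is a case of the
acyclicity lemma of \cite{pesz}. Testing an adjunction on points is the method of
\cite{boor,br}, and the affine curve is used as in \cite[Lem. 7.3]{tova2} and
\cite{or}. \\

Finally, \cite{tova2} leaves open the problem of finding a condition which ensures
that $M_{\cP}$ is proper. In \S 6, on which the rest of the text does not depend, we
show that a noetherian heart is enough. Under the hypotheses of \cite{tova2},
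$\phi_{\cP}$ is thus always an equivalence. We do not know whether this remains true
without the noetherian hypothesis. \\

\textbf{Conventions:} The field $k$ is algebraically closed; its characteristic plays
no role. Operations on complexes and dg-modules are derived, and $\otimes$ without
subscript is over $k$. A \emph{point} of a scheme or algebraic space is a $k$-point,
and sets of points carry the Zariski topology. The \emph{cocone} of a morphism is its
cone shifted by $[-1]$.

\section{Saturated dg-categories and their moduli}

Let $T$ be a saturated dg-category, that is, a smooth, proper and triangulated one.
It consists of the compact objects in the dg-category $\hT$ of $T^{op}$-dg-modules.
We write $[E,F]$ for $H^0$ of a complex of morphisms, $K$ for a fixed compact
generator, and $S_T$ for the Serre functor, so that
$T(E,F)^{\vee}\simeq T(F,S_TE)$.

For a commutative $k$-algebra $A$, let $\hT_A$ be the dg-category of $A$-modules in
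$\hT$, and $T_A$ that of its compact objects. An $A$-module and its underlying object
of $\hT$ are denoted by the same letter. When $A$ is of finite type, an object
$E\in T_A$ is called a \emph{family} over $S=\Spec A$. Its \emph{fibres} are the
objects $E_s=E\otimes_A k(s)$ of $T$, for $s$ a point of $S$. Let $\cM_T$ be the
(underived) stack sending $A$ to the classifying space of objects of $T_A$. We quote
three facts from \cite{tova1}.

\begin{itemize}
\item[(A)] An object $E\in\hT_A$ is compact if and only if $\hT(F,E)$ is a perfect
complex of $A$-modules for every $F\in T$ \cite[Lem. 2.8]{tova1}.

\item[(B)] The stack $\cM_T$ is locally algebraic and locally of finite presentation.
For $\nu:\mathbb{Z}\to\mathbb{N}$ of finite support, the conditions
$\dim H^i(T(K,E))\leq\nu(i)$ define an open substack $\cM_T^{\nu}$ of finite type,
and these substacks cover $\cM_T$ \cite[Th. 3.6, \S 3.3]{tova1}.

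\item[(C)] The conditions $[E,E]=k$ and $H^{i}(T(E,E))=0$ for $i<0$ define an open
substack $\cM_T^{simp}$, which is a $\Gm$-gerbe over an algebraic space locally of
finite type \cite[\S 3.4]{tova1}.
\end{itemize}

By (A), the complex $T_A(E,F)$ is perfect over $A$ for any two families, and its
formation commutes with base change. Nakayama's lemma, applied to $\hT(K,-)$, shows
that a morphism of families which is invertible on all fibres is invertible.

A set of objects of $T$ is \emph{bounded} if it lies in an open substack of finite
type of $\cM_T$, or equivalently in some $\cM_T^{\nu}$. The fibres of a family form
a bounded set. By the long exact sequence of $T(K,-)$, so do the cocones of all
morphisms between members of two bounded sets.

\section{Systems of points and t-structures}

By a t-structure on $T$ we mean one on the homotopy category of $\hT$. We denote its
heart by $\hH$ and put $\cH=\hH\cap T$, $T^{\leq n}=\hT^{\leq n}\cap T$ and
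$T^{\geq n}=\hT^{\geq n}\cap T$. One defines $\hT_A^{\geq 0}$ as the inverse image of
$\hT^{\geq 0}$, and $\hT_A^{\leq 0}$ as the subcategory generated under colimits by
the $F\otimes A$ with $F\in\hT^{\leq 0}$. The forgetful functor preserves colimits,
so it sends $\hT_A^{\leq 0}$ to $\hT^{\leq 0}$.

\begin{df}\label{d1}
The t-structure is
\begin{enumerate}
\item \emph{compact} if the objects of $T$ are cohomologically bounded, the
truncations preserve $T$, and $\hT^{\geq 0}$ is stable under filtered colimits;
\item \emph{open} if, for all $a\leq b$, the objects $E\in T_A$ such that
$E\otimes_AA'\in\hT_{A'}^{\geq a}\cap\hT_{A'}^{\leq b}$ for every $A$-algebra $A'$
form an open substack of $\cM_T$;
\item \emph{noetherian} if every subobject of an $\omega$-small (that is, finitely
presented) object of $\hH$ is $\omega$-small;
\item \emph{perfect} if the induced t-structure on $T_A$ is compact and noetherian
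for every regular $k$-algebra $A$.
\end{enumerate}
\end{df}

\begin{df}\label{d2}
Let $\Lambda$ be the exterior algebra on generators $e_1,\dots,e_d$ of degree $1$,
with zero differential. A \emph{system of points of dimension $d$} is a set $\cP$ of
isomorphism classes of objects of $T$ with the following properties.
\begin{enumerate}
\item For $x\in\cP$, the dg-algebra $T(x,x)$ is quasi-isomorphic to $\Lambda$, and
$S_Tx\simeq x[d]$.
\item For $x\neq y$ in $\cP$, we have $T(x,y)\simeq 0$.
\item If $F\in T$ and $T(F,x)\simeq 0$ for all $x\in\cP$, then $F\simeq 0$.
\end{enumerate}
It \emph{cogenerates} the t-structure if $T^{\leq 0}$ consists of the $F\in T$ such
that $H^i(T(F,x))=0$ for all $x\in\cP$ and all $i<0$.
\end{df}

From now on we make the following assumption.

\begin{itemize}
\item[$(*)$] The t-structure is compact and open, and it is cogenerated by a bounded
system of points $\cP$ of dimension $d$.
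\end{itemize}

The hypotheses of \cite{tova2} are $(*)$ together with two more: the t-structure is
perfect, and the cogeneration is \emph{strong}, which means that assertion $(2)$ of
Lemma \ref{l2} holds.

Both halves of the t-structure are stable under filtered colimits, so the truncations
commute with these colimits, which are therefore exact in $\hH$. Writing an object of
$\hH$ as a filtered colimit of objects of $T$ and truncating, we see that it is a
filtered colimit of objects of $\cH$. We call a family \emph{flat} if all its fibres
lie in $\cH$.

\begin{lem}\label{l1}
Let $S=\Spec A$ be of finite type.
\begin{enumerate}
\item For a family $E$ over $S$, the condition $E_s\in\cH$ is open. If $E$ is flat,
then $E\otimes_AA'\in\hH$ for every $A$-algebra $A'$.
\item For a morphism $u$ of flat families over $S$, the condition that $u_s$ be an
epimorphism is open. If it holds everywhere, $u$ is an epimorphism in $\hH$.
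\end{enumerate}
\end{lem}

\textit{Proof:} If $F\in\cH$, then $F\otimes A'$ lies in $\hT_{A'}^{\leq 0}$ by
definition, and in $\hT_{A'}^{\geq 0}$ because it is a sum of copies of $F$. The
$k$-points of the open substack of Definition \ref{d1} $(2)$, for $a=b=0$, are thus
the objects of $\cH$. This gives $(1)$. A morphism of a heart is an epimorphism if
and only if its cocone is in the heart, so $(2)$ is $(1)$ applied to the cocone of
$u$. \hfill $\Box$ \\

\begin{lem}\label{l2}
\begin{enumerate}
\item Every $x\in\cP$ lies in $\cH$.
\item Every non-zero $F\in\cH$ has a non-zero morphism to some $x\in\cP$.
\item Every non-zero morphism $u:F\to x$, with $F\in\cH$ and $x\in\cP$, is an
epimorphism.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ Cogeneration gives $x\in T^{\leq 0}$, and also $[F,x]=0$ for
all $F\in T^{\leq -1}$. $(2)$ If $[F,x]=0$ for all $x$, cogeneration gives
$F\in T^{\leq -1}$, so $F\simeq 0$. $(3)$ Otherwise $(2)$, applied to the cokernel,
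gives a non-zero $v:x\to y$ with $y\in\cP$ and $vu=0$. This is absurd, since a
non-zero morphism between objects of $\cP$ is invertible. \hfill $\Box$ \\

\section{Schemes of morphisms}

We first produce the object $G$ of the introduction.

\begin{lem}\label{l3}
\begin{enumerate}
\item For a flat family $E$ over $S=\Spec A$, there are $G\in\cH$ and a morphism
$G\otimes A\to E$ which is an epimorphism on every fibre.
\item The members of a bounded set of objects of $\cH$ are all quotients of a single
$G\in\cH$.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ Write $E\in\hH$ as a filtered colimit of objects
$G_{\alpha}\in\cH$. Let $U_{\alpha}\subset S$ be the open set of points at which
$G_{\alpha}\otimes A\to E$ is an epimorphism. For a point $s$ with ideal $\m$, the
cocone $E\otimes_A\m$ of $E\to E_s$ lies in $\hT^{\leq 0}$, as one sees from a free
resolution of $\m$. So $E\to E_s$ is an epimorphism, and $E_s$ is the filtered union
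of the images of the $G_{\alpha}$. Being compact, it equals one of them. The
$U_{\alpha}$ therefore form a filtered cover of $S$, and one of them is $S$ by
quasi-compactness.

$(2)$ The members of the set are fibres of the family carried by an affine atlas of
some $\cM_T^{\nu}$. Take a finite affine cover of the open set where this family is
flat, and apply $(1)$ to the disjoint union. \hfill $\Box$ \\

Now let $E$ and $F$ be flat families over $S=\Spec A$. The fibres $T(E_s,F_s)$ of
$T_A(E,F)$ have no cohomology in negative degrees, so $T_A(E,F)$ is represented by a
bounded complex $P^0\to P^1\to\cdots$ of finite projective modules. Put
$$Q(E,F):=H^0\big(T_A(E,F)^{\vee}\big)
=\mathrm{Coker}\big((P^1)^{\vee}\to (P^0)^{\vee}\big).$$
For every $A$-algebra $A'$, the morphisms $E\otimes_AA'\to F\otimes_AA'$ in $T_{A'}$
form the module
\begin{equation}\label{eQ}
\mathrm{Ker}(P^0\otimes_AA'\to P^1\otimes_AA')=Hom_A(Q(E,F),A').
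\end{equation}

\begin{df}\label{d3}
The \emph{scheme of non-zero morphisms} from $E$ to $F$ is the projective $S$-scheme
$\PP(E,F):=\mathrm{Proj}\,\mathrm{Sym}_A\,Q(E,F)$.
\end{df}

By (\ref{eQ}), on $A$-algebras of finite type $\PP(E,F)$ is the sheaf associated with
\begin{equation}\label{eP}
A'\longmapsto
\{u:E\otimes_AA'\to F\otimes_AA' \text{ non-zero on every fibre}\}/A'^{*}.
\end{equation}
Its points are thus the pairs consisting of a point $s\in S$ and a line in
$[E_s,F_s]$. Locally on $\PP(E,F)$ there is a \emph{tautological} morphism from $E$
to $F$, whose fibre at each point spans the corresponding line.

\section{The moduli space of points}

For $A$ of finite type, let $\cM_{\cP}(A)\subset\cM_T(A)$ consist of the families
whose fibres all belong to $\cP$. They are flat by Lemma \ref{l2}. The definition is
extended to all $k$-algebras by filtered colimits.

\begin{thm}\label{t1}
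Assume $(*)$.
\begin{enumerate}
\item $\cM_{\cP}$ is an open substack of $\cM_T$, and a $\Gm$-gerbe over an algebraic
space $M_{\cP}$ of finite type whose set of points is $\cP$.
\item $M_{\cP}$ is separated.
\item $M_{\cP}$ is smooth of dimension $d$. If a family $E$ defines an \'etale
morphism $\Spec A\to M_{\cP}$ with a single point $s$ above $x\in\cP$, then
$$T_A(x\otimes A,E)^{\vee}\simeq k(s).$$
\end{enumerate}
\end{thm}

A family as in $(3)$ is called a \emph{chart at $x$}. Charts exist by $(1)$, since a
gerbe has sections \'etale locally. \\

\textit{Proof:} $(1)$ Let $E$ be a family over $S=\Spec A$. We show that the
condition $E_s\in\cP$ is open. By Lemma \ref{l1} and (C), we may assume that all the
$E_s$ are non-zero objects of $\cH$. Consider the kernels of all epimorphisms
$E_s\to x$, with $s\in S$ and $x\in\cP$. They are cocones of morphisms between two
bounded sets, so by Lemma \ref{l3} they are quotients of a single $G\in\cH$. We
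claim that
$$E_s\in\cP \iff \text{every non-zero morphism } G\to E_s
\text{ is an epimorphism}.$$
The direct implication is Lemma \ref{l2} $(3)$. Conversely, the same lemma provides
an epimorphism $E_s\to x$ with $x\in\cP$. Its kernel is the image of a morphism
$G\to E_s$. This morphism is not an epimorphism, so it is zero, and $E_s\simeq x$.

The points of $\PP(G\otimes A,E)$ where the tautological morphism is not an
epimorphism form a closed subset, by Lemma \ref{l1}. Its image in $S$ is closed by
projectivity, and by the claim this image is $\{s : E_s\notin\cP\}$. Hence
$\cM_{\cP}$ is open in $\cM_T$. It is contained in $\cM_T^{simp}$ and in some
$\cM_T^{\nu}$, so the other assertions follow from (B) and (C). \\

$(2)$ Let $E,F\in\cM_{\cP}(A)$, with $S=\Spec A$ of finite type. In (\ref{eP}), the
morphisms which are non-zero on every fibre are exactly the isomorphisms, and two
isomorphisms differ by a unit by (C). So $\PP(E,F)$ is the subsheaf of $S$ over which
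$E$ and $F$ are locally isomorphic:
\begin{equation}\label{eD}
\PP(E,F)\simeq S\times_{M_{\cP}\times M_{\cP}}M_{\cP}.
\end{equation}
Such $S$ cover $M_{\cP}\times M_{\cP}$ in the \'etale topology. The diagonal of
$M_{\cP}$ is therefore a proper monomorphism, that is, a closed immersion. \\

$(3)$ Let $E$ be a chart at $x$, let $(\cO,\m)$ be the local ring at $s$, and put
$P=T_A(x\otimes A,E)^{\vee}$. By orthogonality $P$ is supported at $s$, so we regard
it as a complex over $\cO$. Its fibre is $\Lambda^{\vee}$, and its minimal model is
thus of the form
$$\cO\longrightarrow\cdots\longrightarrow\cO^{d}
\xrightarrow{(a_1,\dots,a_d)}\cO,$$
in degrees $-d,\dots,0$. Consequently
$\PP(x\otimes A,E)=\Spec\cO/(a_1,\dots,a_d)$. By (\ref{eD}) this scheme is the fibre
over $x$ of the \'etale morphism $\Spec A\to M_{\cP}$, which is the reduced point
$s$. Hence
$$\m=(a_1,\dots,a_d)\qquad\text{and}\qquad H^0(P)=k(s).$$

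We next show that $\dim\cO\geq d$. A quasi-isomorphism $T(x,x)\simeq\Lambda$ gives a
dg-functor $-\otimes_{\Lambda}x$ from right $\Lambda$-dg-modules to $\hT$. The unit
$N\to\hT(x,N\otimes_{\Lambda}x)$ is invertible for $N=\Lambda$, hence for all $N$
because $x$ is compact. For each non-zero artinian quotient $B$ of
$R=k[[t_1,\dots,t_d]]$, put
$$Kos(B):=\Big(B\otimes\Lambda,\ \text{left multiplication by }\sum t_ie_i\Big),
\qquad X_B:=Kos(B)\otimes_{\Lambda}x\in\hT_B.$$
The $X_B$ are compatible with base change, and $X_k=x$. A complex of $B$-modules is
perfect as soon as its reduction to $k$ is perfect, so $X_B$ is a family by (A). Its
only fibre is $x$. We obtain compatible morphisms $\Spec B\to M_{\cP}$. They lift
uniquely to the chart, and define a local homomorphism $\theta:\widehat{\cO}\to R$.

Suppose that $\theta$ is not surjective. Then it is not surjective on cotangent
spaces, so $\theta(\m)$ vanishes in some quotient $B=k[\epsilon]$ of $R$. For this
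quotient $\Spec B\to M_{\cP}$ is constant. As $B$ is strictly henselian, we get
$X_B\simeq x\otimes B$, and $[x,X_B]$ has dimension $2$. But some $t_i$ maps to a
non-zero multiple of $\epsilon$, so that
$$[x,X_B]=H^0(Kos(B))=k\epsilon.$$
Thus $\theta$ is surjective and $\dim\cO\geq d$. Since $\m$ has $d$ generators, $\cO$
is regular of dimension $d$.

Finally, $P$ is supported at $\m$, so
$P\simeq P\otimes_{\cO}\mathbb{R}\Gamma_{\m}(\cO)\simeq
P\otimes_{\cO}H^d_{\m}(\cO)[-d]$. The last complex lies in degrees $0,\dots,d$, and
the first in degrees $\leq 0$. Therefore $P\simeq H^0(P)=k(s)$. \hfill $\Box$ \\

\section{The reconstruction theorem}

We write $M=M_{\cP}$, and $\pi:\cM_{\cP}\to M$ for the gerbe. Let
$L_{parf}^{\chi=w}(\cM_{\cP})$ be the dg-category of perfect complexes on which the
inertia $\Gm$ acts with weight $w$. As for any $\Gm$-gerbe, $\pi^*$ identifies
$L_{parf}(M)$ with the part of weight $0$ (see for instance \cite{besc}). So if $N$
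and $N'$ have the same weight, $N^{\vee}\otimes_{\cO}N'$ descends to a perfect
complex $\sHom(N,N')$ on $M$, whose derived global sections are the morphisms from
$N$ to $N'$. Since $M$ and $\cM_{\cP}$ are smooth, their bounded coherent complexes
are perfect. We regard supports as closed subsets of $M$.

\begin{df}\label{d4}
The \emph{decomposition dg-functor}
$\phi_{\cP}:T^{op}\to L_{parf}^{\chi=1}(\cM_{\cP})$ sends $F$ to the perfect complex
whose value on $E\in\cM_{\cP}(A)$ is $T_A(F\otimes A,E)$.
\end{df}

It is convenient to compose it with duality, and to work with the covariant
dg-functor
$$\Phi:=\phi_{\cP}(-)^{\vee}:T\longrightarrow\cD:=L_{parf}^{\chi=-1}(\cM_{\cP}).$$
Its fibres are $(\Phi F)_x=T(F,x)^{\vee}$, so $\Phi$ is conservative by Definition
\ref{d2} $(3)$. For $x\in\cP$, the complex $\Phi x$ is supported at $x$, and on a
chart it is the skyscraper $k(s)$, by Theorem \ref{t1}. For $N\in\cD$, the global
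sections of $\sHom(\Phi x,N)$ can then be computed on this chart, which is smooth of
dimension $d$. We find
\begin{equation}\label{eF}
\cD(\Phi x,N)\simeq N_x[-d].
\end{equation}

\begin{prop}\label{p1}
\begin{enumerate}
\item Every $N\in\cD$ with proper support is in the essential image of $\Phi$.
\item If $\Phi F$ has proper support, then $T(F',F)\to\cD(\Phi F',\Phi F)$ is a
quasi-isomorphism for all $F'\in T$. This applies in particular to $F\in\cP$.
\end{enumerate}
\end{prop}

\textit{Proof:} $(1)$ Coherent sheaves with proper support have finite-dimensional
total cohomology. So by (A) the dg-module $F'\mapsto\cD(\Phi F',N)$ is represented by
an object $\Psi N\in T$. By Yoneda's lemma there is a morphism
$\varepsilon:\Phi\Psi N\to N$ such that the composite
$$T(F',\Psi N)\longrightarrow\cD(\Phi F',\Phi\Psi N)
\xrightarrow{\ \varepsilon\ }\cD(\Phi F',N)$$
is a quasi-isomorphism for all $F'$. Take $F'=x\in\cP$. By (\ref{eF}) and Serre
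duality,
$$\cD(\Phi x,\Phi\Psi N)\simeq T(\Psi N,x)^{\vee}[-d]\simeq T(x,\Psi N).$$
On cohomology, the first arrow is therefore an injection between spaces of the same
finite dimension. So both arrows are quasi-isomorphisms. By (\ref{eF}) all fibres of
the cone of $\varepsilon$ vanish, and $\varepsilon$ is invertible.

$(2)$ For $N=\Phi F$, the identity corresponds to a morphism $\eta:F\to\Psi N$ with
$\varepsilon\circ\Phi\eta=id$. Then $\Phi\eta$ is invertible, hence so is $\eta$. It
identifies the morphism of the statement with the composite above. \hfill $\Box$ \\

We can now prove the theorem of To\"en and Vaqui\'e.

\begin{thm}\label{t2}
Let $T$ be a saturated dg-category with a compact and open t-structure, cogenerated
by a bounded system of points $\cP$. Then
$$\phi_{\cP}:T^{op}\longrightarrow L_{parf}^{\chi=1}(\cM_{\cP})$$
is conservative, and the following conditions are equivalent.
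\begin{enumerate}
\item The dg-functor $\phi_{\cP}$ is a quasi-equivalence.
\item The algebraic space $M_{\cP}$ is proper over $k$.
\end{enumerate}
\end{thm}

\textit{Proof:} We may replace $\phi_{\cP}$ by $\Phi$, which we have seen to be
conservative. If $M$ is proper, $\Phi$ is a quasi-equivalence by Proposition
\ref{p1}. For the converse we use a standard lemma.

\begin{lem}\label{l4}
Let $Z$ be a separated algebraic space of finite type which is not proper. There is
a proper morphism $p:C\to Z$ with $C$ a smooth connected affine curve.
\end{lem}

\textit{Proof of the lemma:} Chow's lemma \cite[IV.3.1]{kn} gives a proper surjection
$Z'\to Z$ with $Z'$ locally closed in a projective space. As $Z$ is not proper, $Z'$
is not closed. Choose an integral projective curve in the closure of $Z'$ which meets
both $Z'$ and its complement. Its intersection with $Z'$ is closed in $Z'$, and is a
non-complete, hence affine, curve. Take its normalization. \hfill $\Box$ \\

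Suppose that $M$ is not proper, and let $p:C\to M$ be given by the lemma. Since $K$
is a generator, no fibre of $N=\Phi K$ vanishes. The complex $p_*\cO_C$ is bounded
and coherent, hence perfect, and the projection formula gives
$$\cD(N,N\otimes_{\cO}\pi^*p_*\cO_C)\simeq\mathbb{R}\Gamma(C,p^*\sHom(N,N)).$$
A perfect complex with full support on an affine curve has infinite-dimensional
cohomology. As $T$ is proper, it cannot be equivalent to $\cD$. \hfill $\Box$ \\

\section{Properness}

The proof of the reconstruction theorem is complete. We now add to $(*)$ the
assumption that the t-structure is noetherian. This holds if it is perfect, by taking
$A=k$ in Definition \ref{d1} $(4)$.

An $\omega$-small object of $\hH$, being a filtered colimit of objects of $\cH$, is a
retract of one of them. So the $\omega$-small objects are those of $\cH$, and our
assumption says that $\cH$ is stable under subquotients in $\hH$. In particular
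increasing chains of subobjects of an object of $\cH$ are stationary, because their
union is compact.

Cogeneration says that $F\in T^{\leq 0}$ if and only if $\Phi F$ lies in degrees
$\leq 0$. For $F\in\cH$, let $Z(F)\subset M$ be the support of the sheaf
$H^0(\Phi F)$. Its points are the $x$ such that $[F,x]\neq 0$. Let $\cH_c\subset\cH$
consist of the objects $F$ for which $Z(F)$ is proper. It contains $\cP$.

\begin{lem}\label{l5}
For $F\in\cH_c$, the complex $\Phi F$ is concentrated in degree $0$. Moreover $\cH_c$
is a Serre subcategory of $\cH$.
\end{lem}

\textit{Proof:} By Proposition \ref{p1}, we have $H^0(\Phi F)\simeq\Phi F_0$ for some
$F_0\in T$, and the truncation $\Phi F\to\Phi F_0$ comes from a morphism $F\to F_0$.
The same proposition gives $[F',F_0]=[\Phi F',\Phi F_0]=0$ for $F'\in T^{\leq -1}$,
so $F_0\in T^{\geq 0}$. The cocone of $F\to F_0$ is therefore in $T^{\geq 0}$. Its
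image under $\Phi$ is $\tau_{\leq -1}\Phi F$, so it is also in $T^{\leq -1}$. Hence
it vanishes, and so does $\tau_{\leq -1}\Phi F$.

For an exact sequence $0\to F'\to F\to F''\to 0$ in $\cH$, we have
$Z(F'')\subset Z(F)\subset Z(F')\cup Z(F'')$. So $\cH_c$ is stable under quotients
and extensions. If $F\in\cH_c$, then $H^{-1}(\Phi F'')=0$ by the first part. Thus
$H^0(\Phi F')$ embeds in $H^0(\Phi F)$, and $F'\in\cH_c$. \hfill $\Box$ \\

\begin{thm}\label{t3}
If $(*)$ holds and the t-structure is noetherian, then $M_{\cP}$ is proper and
$\phi_{\cP}$ is a quasi-equivalence.
\end{thm}

\textit{Proof:} Suppose that $M$ is not proper. Lemma \ref{l3}, applied to $\cP$,
gives $G\in\cH$ with $Z(G)=M$, so $G\notin\cH_c$. Let $F$ be the quotient of $G$ by a
subobject which is maximal among those whose quotient is not in $\cH_c$. Then
$F\notin\cH_c$, but its quotient by any non-zero subobject is in $\cH_c$. Writing
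$\ell$ for the length in the abelian category $\cH/\cH_c$, we thus have $\ell(F)=1$.

Let $p:C=\Spec A\to Z(F)\subset M$ be given by Lemma \ref{l4}. By Tsen's theorem
$H^2_{et}(C,\Gm)=0$, so $p$ is defined by a family $E\in\cM_{\cP}(A)$. By Lemma
\ref{l1}, both $E$ and the cone $E\otimes_AA/(a)$ of any non-zero $a\in A$ lie in
$\hH$. Hence $a$ is a monomorphism of $E$, and $E\subset E\otimes_AA[1/a]$. \\

\emph{Step 1: every subobject $L\subset E$ with $L\in\cH$ has $\ell(L)<\infty$.}
Since $p$ factors through $Z(F)$, the module $Q(F\otimes A,E)$ has support $C$. After
inverting some $a\neq 0$, it surjects onto $A[1/a]$. By (\ref{eQ}) we get a morphism
$$F\otimes A[1/a]\longrightarrow E\otimes_AA[1/a]$$
which is non-zero on every fibre. It is an epimorphism by Lemmas \ref{l2} and
\ref{l1}. The compact subobject $L$ of its target lies in the image of a finite sum
of copies of $F$, so $\ell(L)<\infty$. \\

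\emph{Step 2: the fibre at infinity.} We use the filtration from the proof of
Hilbert's basis theorem (compare the graded modules over a heart in \cite{abpo}).
Choose $t\in A$ such that $A$ is finite over $k[t]$. By (A), $E$ is also a family
over $k[t]$. Its fibre $E^{\lambda}=E/(t-\lambda)E$ at $\lambda\in k$ is an iterated
extension of the objects $p(c)$ with $t(c)=\lambda$. It is thus a non-zero object of
$\cH_c$. By Lemmas \ref{l3} and \ref{l1}, there is a subobject $L_0\subset E$ in
$\cH$ such that $E$ is the union of the objects
$$L_n:=L_0+tL_0+\dots+t^nL_0\in\cH.$$
The morphisms $t:L_n/L_{n-1}\to L_{n+1}/L_n$ are epimorphisms. By the chain
condition, there is an $m$ such that they are invertible for $n>m$. Then
$t-\lambda:E/L_m\to E/L_{m+1}$ is invertible, since it is so on graded pieces. The
snake lemma gives, for every $\lambda\in k$, an exact sequence
\begin{equation}\label{eL}
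0\longrightarrow L_m\xrightarrow{\ t-\lambda\ }L_{m+1}\longrightarrow E^{\lambda}
\longrightarrow 0.
\end{equation}
Hence $\ell(L_m)=\ell(L_{m+1})$. These lengths are finite by Step 1, so the cokernel
$E^{\infty}$ of the inclusion $i:L_m\to L_{m+1}$ belongs to $\cH_c$. \\

\emph{Step 3: this fibre vanishes.} On $\mathbb{A}^1\times\cM_{\cP}$, with coordinate
$z$ on the first factor, let $W$ be the cone of
$$\Phi(i)-z\,\Phi(t):\Phi L_m\longrightarrow\Phi L_{m+1}.$$
It is a perfect complex in degrees $\leq 0$. Its restriction to $z=0$ is
$\Phi E^{\infty}$, which is a sheaf by Lemma \ref{l5}. We obtain an exact sequence
$$0\longrightarrow H^0(W)\xrightarrow{\ z\ }H^0(W)\longrightarrow\Phi E^{\infty}
\longrightarrow 0.$$
By (\ref{eL}), the restriction of $W$ to $z=1/\lambda$ is $\Phi E^{\lambda}$ for
$\lambda\neq 0$. The support of $W$ is therefore contained in $\{z=0\}\cup\Gamma$,
where $\Gamma$ is the image of $(1/t,p):C\to\PP^1\times M$. The set $\Gamma$ is
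closed because $p$ is proper, and it does not meet $\{z=0\}$ because $t$ is regular
on $C$. On the complement of $\Gamma$, the function $z$ acts on the coherent sheaf
$H^0(W)$ both injectively and locally nilpotently. So $H^0(W)$ vanishes near
$\{z=0\}$. It follows that $\Phi E^{\infty}=0$, and $E^{\infty}=0$. \\

We have shown that $L_m=L_{m+1}$. Then $t$ is an element of the finite-dimensional
algebra $[L_m,L_m]$, and $t-\lambda$ is invertible for some $\lambda\in k$. This
contradicts (\ref{eL}), since $E^{\lambda}\neq 0$. So $M$ is proper, and Theorem
\ref{t2} applies. \hfill $\Box$ \\

\end{document}
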